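\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem*{main*}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\fact}[2]{\par\vskip 5pt\noindent\textbf{Fact #1:} #2\par\vskip 5pt}

\begin{document}

\title[Polynomial forms and simplicial volume]{Polynomial forms and the simplicial volume of certain affine manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
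Bucher, Connell and Lafont proved that a closed aspherical affine manifold has zero simplicial volume if its holonomy is
injective and contains a non-trivial translation. We give a short proof that needs only textbook homological algebra.
The theorems of Alperin--Shalen and Fel'dman, on which the original argument rests, are replaced by the Poincar\'e lemma for
polynomial forms.
\end{abstract}

\maketitle

\section{Introduction}

The simplicial volume of a closed affine manifold is conjectured to be zero. The purpose of this note is to give an elementary
proof of the following case of the conjecture, due to Bucher, Connell and Lafont \cite{BCL18}.

\begin{main*}
Let $M$ be a closed aspherical affine $n$-manifold. If the holonomy representation
$\rho:\pi_1(M)\to\Aff(\R^n)=\R^n\rtimes\GL_n(\R)$ is injective, and its image contains a non-trivial translation, then
$\norm{M}=0$.
\end{main*}

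Here $\norm{M}$ is the \emph{simplicial volume} \cite{Gr82}, the infimum of the $\ell^1$-norms of the real singular cycles
representing the fundamental class. For non-orientable $M$ one takes half the value for the orientation cover.

An \emph{affine structure} is an atlas with affine changes of coordinates. Continuing one chart along paths produces the
\emph{developing map} $\widetilde M\to\R^n$, which is equivariant for the \emph{holonomy representation} $\rho$. The structure
is \emph{complete} when this map is a homeomorphism. Asphericity and injectivity of $\rho$ are then automatic, so that, as in
\cite{BCL18}, one has:

\begin{corollary}
A closed complete affine manifold with a non-trivial translation in its holonomy has zero simplicial volume.
\end{corollary}

Write $\Ga=\pi_1(M)$, let $A$ be the subgroup of translations, and put $\La=\Ga/A$. We keep from \cite{BCL18} the reduction to
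showing that $\La$ has no real homology in degree $n$. In that paper, $\La$ is made torsion-free by Selberg's lemma, and the
ranks of its abelian subgroups are bounded using Hirsch lengths. The theorem of Alperin and Shalen \cite{AS82}, whose proof
uses Bruhat--Tits buildings, then shows that $\La$ has finite cohomological dimension. Finally, a formula of Fel'dman
\cite{F71} brings this dimension below $n$.

We need none of these steps. The idea is to take homology with coefficients in polynomials. The operator
$f(x)\mapsto f(x+1)-f(x)$ is onto, so with these coefficients a group of $k$ independent translations has all of its homology
in degree $k$. This shifts degrees by $k$ between $\La$ and $\Ga$, and the Poincar\'e lemma takes us back to constant
coefficients.

\begin{remark}
For complete structures, Casali and Moraschini \cite{CM25} have given a different proof, based on injective Seifert fiberings.
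They allow any infinite amenable normal subgroup, and also bound the amenable category. Their argument uses completeness, so it
does not give the full \textbf{Main Theorem}.
\end{remark}

\begin{remark}
The individual devices used below are classical. The averaging in Section~\ref{averaging} is Gromov's diffusion of chains
\cite{Gr82}. Polynomial forms were used to compute the cohomology of affine manifolds by Fried, Goldman and Hirsch
\cite{FGH81} and by Goldman \cite{Go82}, and resolving the trivial module by differential forms goes back to van Est.
Fact~1 is a form of restriction of scalars, proved by Artin's shortest relation argument. What we have not found elsewhere is
the use of polynomial coefficients to bound the homology of the quotient $\La$.
\end{remark}

\section{Normal abelian subgroups and averaging}\label{averaging}

We begin with the reduction to $\La$. It is a special case of Gromov's mapping theorem \cite[Section 3.1]{Gr82}, and appears
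in a more general form as \cite[Lemma 2.1]{BCL18}. The case we need has a direct proof, without bounded cohomology.

\begin{lemma}\label{lem:average}
Let $M$ be a closed connected oriented aspherical $n$-manifold, $A$ an abelian normal subgroup of $\Ga=\pi_1(M)$, and
$\La=\Ga/A$. If $H_n(\La;\R)=0$, then $\norm{M}=0$.
\end{lemma}

\begin{proof}
For a group $G$, let $C_*(G)$ be the real chain complex of the standard model of $BG$. A basis of $C_j(G)$ is given by the
orbits $[g_0,\dots,g_j]$ of $G$ acting on $G^{j+1}$ from the left. A homotopy equivalence $B\Ga\to M$ sends basis elements to
singular simplices. So it is enough to represent any given $\alpha\in H_n(\Ga;\R)$ by cycles in $C_n(\Ga)$ of arbitrarily small
$\ell^1$-norm.

The chain map $C_*(\Ga)\to C_*(\La)$ is onto and $H_n(\La;\R)=0$. After subtracting a boundary, we may therefore represent
$\alpha$ by a cycle $z$ which maps to zero in $C_n(\La)$. Such a $z$ is a finite linear combination of differences
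\[
\delta=[g_0,\dots,g_n]-[g_0b_0,\dots,g_nb_n],\qquad b_i\in A.
\]
For a finite non-empty set $F\subset A$, put
\[
T_F[g_0,\dots,g_j]=\frac{1}{|F|^{j+1}}\sum_{a_0,\dots,a_j\in F}[g_0a_0,\dots,g_ja_j].
\]
The same formula defines an equivariant, augmentation-preserving chain map on the free resolution $\R[\Ga^{*+1}]$ of $\R$.
Hence $T_F$ is the identity on homology, and $T_Fz$ represents $\alpha$. Replacing $F$ by $b_iF$ one coordinate at a time gives
\[
\norm{T_F\delta}_1\leq\sum_{i=0}^n\frac{|F\,\triangle\, b_iF|}{|F|}.
\]
The finitely many $b_i$ occurring in $z$ generate a group $\Z^s\times K$ with $K$ finite. For $F=\{1,\dots,t\}^s\times K$, all
of these ratios tend to zero as $t\to\infty$, and so does $\norm{T_Fz}_1$.
\end{proof}

\section{Proof of Main Theorem}\label{proof}

We may take $M$ connected. We may also take it oriented, since a subgroup of index two contains the square of every
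translation. Identify $\Ga=\pi_1(M)$ with its image under $\rho$, and put $A=\Ga\cap\R^n$ and $\La=\Ga/A$. By
Lemma~\ref{lem:average}, it suffices to show that $H_n(\La;\C)=H_n(\La;\R)\otimes_\R\C$ is zero. From now on, modules are
complex vector spaces, and $\otimes$ is taken over $\C$, with the diagonal action.

For every subgroup $G\leq\Ga$, the manifold $\widetilde M/G$ is a $K(G,1)$. Thus
\begin{equation}\label{eq:dim}
H_j(G;E)=0\quad\text{for all $j>n$ and all $G$-modules $E$.}
\end{equation}
In particular $\Ga$ contains no $\Z^{n+1}$. The torsion-free abelian group $A\neq 0$ therefore has finite rank $k\geq1$. Fix a
maximal $\Q$-independent family $a_1,\dots,a_k\in A$.

We first arrange for these translations to be independent over $\C$. Applying a field automorphism $\sigma\in\Aut(\C)$ to the
entries of $\rho$ gives an affine action of $\Ga$ on $\C^n$, in which $a\in A$ translates by $\sigma(a)$. We claim that
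\[
R=\Big\{c\in\C^k \;:\; \sum_i c_i\,\sigma(a_i)=0\ \text{ for all }\sigma\in\Aut(\C)\Big\}
\]
is zero. If not, choose $0\neq c\in R$ with the fewest non-zero entries, scaled so that one entry is $1$. For
$\tau\in\Aut(\C)$, the vector $\tau(c)-c$ lies in $R$ and has fewer non-zero entries, so it is zero. The fixed field of
$\Aut(\C)$ is $\Q$, so $c\in\Q^k$, and taking $\sigma=\mathrm{id}$ contradicts the choice of the $a_i$. As $\C^k$ is
finite-dimensional, finitely many $\sigma$ already cut out $R=0$. The product of the corresponding actions gives:

\fact{1}{$\Ga$ acts affinely on a finite-dimensional complex vector space $V$, with $A$ acting by translations whose span
$W\subset V$ has dimension $k$.}

Since $A$ is normal, the linear parts of the action preserve $W$. So $\La$ acts affinely on $V/W$. Let $P$ be the $\Ga$-module
of polynomial functions on $V$, and $Q\subset P$ the $\La$-module of polynomial functions on $V/W$.

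Next we compute $H_*(A;P)$. Let $\Z$ act on $\C[x]$ by unit shifts. Its homology groups $H_1$ and $H_0$ are the kernel and
cokernel of $f(x)\mapsto f(x+1)-f(x)$. This operator is onto, and its kernel consists of the constants. Now let
$A_0\cong\Z^k$ be a subgroup of $A$. A basis of $A_0$ gives a basis of $W$, and extending it to a basis of $V$ yields
\[
P=\C[x_1]\otimes\dots\otimes\C[x_k]\otimes Q,
\]
where the $i$-th generator of $A_0$ shifts $x_i$ and fixes the other factors. By the K\"unneth formula, $H_i(A_0;P)=0$ for
$i\neq k$, and the inclusion $Q\subset P$ induces an isomorphism $H_k(A_0;Q)\cong H_k(A_0;P)$. The group $A$ is the directed
union of these subgroups $A_0$, and homology commutes with direct limits, so the same holds for $A$. Thus, as $\La$-modules,
\[
H_k(A;P)\cong L\otimes Q,\qquad H_i(A;P)=0\quad(i\neq k),
\]
where $L=H_k(A;\C)=\bigwedge^k(A\otimes_\Z\C)$ is one-dimensional.

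Let $U$ be any $\La$-module. As $A$ acts trivially on $L^*\otimes U$, the Lyndon--Hochschild--Serre spectral sequence
\cite[VII.6]{Br82}
\[
H_j\big(\La;H_i(A;P\otimes L^*\otimes U)\big)\ \Longrightarrow\ H_{j+i}(\Ga;P\otimes L^*\otimes U)
\]
is concentrated in the row $i=k$, where the coefficient module is $Q\otimes U$. Hence
\[
H_j(\La;Q\otimes U)\cong H_{j+k}(\Ga;P\otimes L^*\otimes U),
\]
and \eqref{eq:dim} gives:

\fact{2}{$H_j(\La;Q\otimes U)=0$ for all $j>n-k$ and all $\La$-modules $U$.}

It remains to remove the factor $Q$. Affine maps preserve constant forms, so the $\La$-module of polynomial $i$-forms on $V/W$
is $\Omega^i=Q\otimes\bigwedge^i(V/W)^*$. Let $Z^i\subset\Omega^i$ be the closed forms. Then $Z^0=\C$, and $Z^{r+1}=0$ for
$r=\dim V/W$. The Poincar\'e lemma holds for polynomial forms, because the radial homotopy operator preserves them. So we have
exact sequences of $\La$-modules
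\[
0\longrightarrow Z^i\longrightarrow\Omega^i\overset{d}{\longrightarrow}Z^{i+1}\longrightarrow0 .
\]
By \textbf{Fact 2}, the middle terms have no homology in degrees $\geq n$. The long exact sequences now give
\[
H_n(\La;\C)\cong H_{n+1}(\La;Z^1)\cong\dots\cong H_{n+r+1}(\La;Z^{r+1})=0,
\]
and the \textbf{Main Theorem} follows from Lemma~\ref{lem:average}. \qed

\begin{remark}
The affine structure entered only through the action of $\Ga$, and only $A$ had to act faithfully. So a closed aspherical
manifold has zero simplicial volume whenever its fundamental group acts affinely on some $\C^N$, with a non-trivial normal
subgroup acting faithfully by translations. This is a case of L\"uck's question \cite[Question 14.39]{L02}, which asks for the
same conclusion given any non-trivial amenable normal subgroup.
\end{remark}

\section{Concluding remarks}

For a complete structure, $A$ is discrete in $\R^n$. One can then take $V=\C^n$ in \textbf{Fact 1}, and no field automorphisms
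are needed. In general $A$ need not be discrete. For example, pull back the affine structure of $\C\times\R$ by
$(w,t)\mapsto(e^w,t)$, and divide by the lattice generated by $(1,0)$, $(2\pi i,1)$ and $(0,\sqrt2)$. The result is an affine
$3$-torus with injective holonomy, whose translations form the dense subgroup $\Z+\sqrt2\,\Z$ of a line.

Nor did we need $A$ to be finitely generated. In the arXiv version of \cite{BCL18}, the isomorphism $A\cong\Z^k$ is inferred
from the finite cohomological dimension of $A$, which by itself does not exclude groups such as $\Z[1/2]$. The direct limit in
Section~\ref{proof} covers these groups as well.

On the other hand, we do need $V$ to be finite-dimensional, since this is what makes the last chain of isomorphisms end in
zero. The argument therefore does not settle L\"uck's question for an arbitrary abelian normal subgroup.

\begin{thebibliography}{FGH81}

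\bibitem[AS82]{AS82}
R. C. Alperin and P. B. Shalen, \emph{Linear groups of finite cohomological dimension}, Invent. Math. \textbf{66} (1982), 89--98.

\bibitem[Br82]{Br82}
K. S. Brown, \emph{Cohomology of groups}, Graduate Texts in Mathematics 87, Springer, 1982.

\bibitem[BCL18]{BCL18}
M. Bucher, C. Connell and J.-F. Lafont, \emph{Vanishing simplicial volume for certain affine manifolds}, Proc. Amer. Math. Soc.
\textbf{146} (2018), 1287--1294. Numbering follows arXiv:1610.00832.

\bibitem[CM25]{CM25}
A. Casali and M. Moraschini, \emph{Topological volumes of certain complete affine manifolds}, arXiv:2502.06303.

\bibitem[F71]{F71}
G. L. Fel'dman, \emph{On the homological dimension of group algebras of solvable groups}, Izv. Akad. Nauk SSSR Ser. Mat.
\textbf{35} (1971), 1225--1236.

\bibitem[FGH81]{FGH81}
D. Fried, W. Goldman and M. W. Hirsch, \emph{Affine manifolds with nilpotent holonomy}, Comment. Math. Helv. \textbf{56} (1981),
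487--523.

\bibitem[Go82]{Go82}
W. M. Goldman, \emph{On the polynomial cohomology of affine manifolds}, Invent. Math. \textbf{65} (1982), 453--457.

\bibitem[Gr82]{Gr82}
M. Gromov, \emph{Volume and bounded cohomology}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{56} (1982), 5--99.

\bibitem[L02]{L02}
W. L\"uck, \emph{$L^2$-invariants: theory and applications to geometry and $K$-theory}, Springer, 2002.

\end{thebibliography}

\end{document}
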